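\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[Weyl laws with cusps]{A short proof of the Weyl laws\\ for manifolds with hyperbolic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three Weyl laws of Bonthonneau for $(d+1)$-dimensional manifolds with exact hyperbolic cusps. The remainder is $\cO(\lambda^d)$ in general, $o(\lambda^d)$ if almost no geodesic is periodic, and $\cO(\lambda^d/\log\lambda)$ in the absence of conjugate points.

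Only the first coefficient of the Hadamard parametrix is used, and the error is controlled by the formulas of Duhamel and Plancherel. The counting function is squeezed between two band-limited traces, so that no information on resonances is needed.
\end{abstract}

\maketitle

\section{Introduction}

On a closed manifold, the size of the remainder in Weyl's law is described by three classical theorems, due to Avakumovi\'c and H\"ormander \cite{Av,Ho68}, to Duistermaat and Guillemin \cite{DG}, and to B\'erard \cite{Be}. Bonthonneau \cite{Bo} showed that all three survive in the presence of hyperbolic cusps. This note gives a simpler proof of his theorem, which does not assume the compact case.

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n=d+1\geq 2$, made of a compact piece and of $\kappa$ cusps
\[
Z_\ell=[y_0,\infty)_y\times(\R^d/\Lambda_\ell)_\theta,\qquad ds^2=\frac{dy^2+d\theta^2}{y^2}.
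\]
The lattices $\Lambda_\ell$ have covolume $1$. After enlarging the compact piece, we may assume that all cusps start at the same height $y_0\geq1$, and we set $y=y_0$ on that piece. We write $P=\sqrt{-\Delta}$, and $\Phi_t$ for the geodesic flow.

\subsection{The spectrum of a manifold with cusps}

We take from \cite{CdV,Mu83} the facts needed to define the counting function. The eigenvalues $\mu_j$ of $-\Delta$, repeated according to multiplicity, are finite in number in each bounded interval. Let $u_j$ be corresponding orthonormal eigenfunctions. The continuous spectrum is described by the Eisenstein functions $E_\ell(\nu,x)$, $1\leq \ell\leq\kappa$, which are analytic in $\nu\in\R$ and solve $-\Delta E_\ell=(d^2/4+\nu^2)E_\ell$. In the cusp $Z_j$, the mean of $E_\ell$ with respect to $\theta$ is
\[
y^{d/2}\big(\delta_{\ell j}\,y^{i\nu}+\phi_{\ell j}(\nu)\,y^{-i\nu}\big),
\]
and the remaining part decays rapidly in $y$, together with its derivatives. The matrix $\phi(\nu)$ is unitary, and $\phi(0)$ is real. If $f$ is bounded and rapidly decreasing, $f(P)$ has the smooth kernel
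\begin{equation}\label{eq:spectral}
\begin{split}
K_f(x,x')={}&\sum_j f(\sqrt{\mu_j})\,u_j(x)\overline{u_j(x')}\\
&+\frac1{2\pi}\sum_\ell\int_0^\infty f\big(\sqrt{d^2/4+\nu^2}\big)\,E_\ell(\nu,x)\overline{E_\ell(\nu,x')}\,d\nu .
\end{split}
\end{equation}
The scattering phase is a continuous function $\Psi$ such that $\det\phi=e^{2\pi i\Psi}$, and the counting function is
\[
\widetilde N(\lambda)=\#\{j\ |\ \mu_j\leq d^2/4+\lambda^2\}-\Psi(\lambda).
\]

\subsection{Results}

The manifold is called \emph{aperiodic} if the periodic points of $\Phi_t$ form a null set in $S^*M$. The following is Theorem 2 of \cite{Bo}.

\begin{theorem}\label{thm:main}
Define $R(\lambda)$ by
\[
\widetilde N(\lambda)=\frac{\vol B^*M}{(2\pi)^{d+1}}\lambda^{d+1}-\frac\kappa\pi\lambda\log\lambda+\frac{\kappa(1-\log2)}{\pi}\lambda+R(\lambda).
\]
As $\lambda\to+\infty$:
\begin{itemize}
\item[(i)] $R(\lambda)=\cO(\lambda^d)$ for every $M$;
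\item[(ii)] $R(\lambda)=o(\lambda^d)$ if $M$ is aperiodic;
\item[(iii)] $R(\lambda)=\cO(\lambda^d/\log\lambda)$ if $M$ has no conjugate points.
\end{itemize}
\end{theorem}

For hyperbolic surfaces, (iii) goes back to Selberg \cite{Se}. In variable curvature, the leading term is due to M\"uller \cite{Mu86}, parts (i) and (ii) for surfaces to Parnovski \cite{Pa}, and part (i) in higher dimension to Christiansen \cite{Ch}. The theorem is applied in \cite{Bo} to the counting of resonances. We do not revisit those applications.

The proof in \cite{Bo} builds a Hadamard parametrix to all orders, modelled on hyperbolic space, and shows that its remainder is of trace class. It then sorts and counts the elements of the fundamental group. It ends with a Tauberian argument, which relies on the factorization of $\det\phi$ over the resonances. We replace these steps by three observations.
\begin{itemize}
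\item A truncated trace is monotone in the test function. Two one-sided approximations of the spectral cutoff therefore suffice to recover $\widetilde N$.
\item On radial functions, $\Delta$ is conjugate to the Euclidean Laplacian up to a potential, and this potential costs a full power of $\lambda$ in $L^2$. The Sobolev inequality then leaves a power saving in $L^\infty$, which is all that the theorem requires. This single estimate (Proposition \ref{prop:param}) handles short times, long times and the hyperbolic kernel.
\item If $M$ is cut at height $y_0e^T$, where $T$ is the propagation time, the waves above the cut are exactly hyperbolic. Below the cut, all geometric losses are exponential in $T$, and the power saving absorbs them.
\end{itemize}

Several ingredients are old. The conjugation is Hadamard's first transport equation, and its reading as a potential underlies the heat kernel formula of Elworthy and Truman \cite{ET}. Avakumovi\'c used a short parametrix for the resolvent in dimension three (see \cite{FS}), and Huang and Sogge \cite{HS} used Duhamel's formula to carry Weyl laws over to singular potentials. Our test functions are smooth versions of those of Beurling and Selberg \cite{Va}. The truncation and the rearrangement of the lattice sum come from Selberg's trace formula (see \cite[Chapter 10]{Iw}), and both appear in \cite{Bo}. For (ii) we follow Ivrii's partition argument \cite{Iv}, as does \cite{Bo}. That is the only part in which microlocal analysis is used.

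Section \ref{sec:proof} contains the proof of the theorem. Two classical lemmas are proved in the appendix.

\section{Asymptotics of the counting function}\label{sec:proof}

Besides the large parameter $\lambda$, we use a time $T>0$ and the height $Y=y_0e^T$. There are two regimes.
\begin{itemize}
\item For (i) and (ii), $T$ is fixed, and $A\lesssim B$ means $|A|\leq CB$, where $C$ may depend on $T$.
\item For (iii), $1\leq T\leq\log\lambda$, and $A\lesssim B$ means $|A|\leq Ce^{CT}B$, where $C$ is independent of $T$ and $\lambda$.
\end{itemize}
In both regimes, a quantity is \emph{negligible} if it is $\lesssim\lambda^{d-1/4}$.

\subsection{The truncated trace}

For $x=(y,\theta)$ and $x'=(y,\theta')$ in $Z_\ell$, put
\[
D_\ell(y)=\int K_f(x,x)\,d\theta-\iint K_f(x,x')\,d\theta\,d\theta',
\]
and define
\[
\cT(f)=\int_{y\leq Y}K_f(x,x)\,dx+\sum_\ell\lim_{Y'\to\infty}\int_Y^{Y'}D_\ell(y)\frac{dy}{y^{d+1}},
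\]
whenever the limits exist. Since $\int|u|^2d\theta\geq|\int u\,d\theta|^2$, formula \eqref{eq:spectral} shows that every integrand here is non-decreasing in $f$. Hence so is $\cT$.

\begin{lemma}\label{lem:trace}
With $\lambda'=\sqrt{\lambda^2-d^2/4}$,
\[
\cT(\one_{[0,\lambda]})=\widetilde N(\lambda')+\frac\kappa\pi\lambda\log Y+\cO(\log\lambda+T).
\]
\end{lemma}

\begin{proof}
Let $u^Y$ be the function obtained from $u$ by subtracting its mean in $\theta$ above the height $Y$. By \eqref{eq:spectral} and Tonelli's theorem,
\[
\cT(\one_{[0,\lambda]})=\sum_{\mu_j\leq\lambda^2}\|u_j^Y\|^2+\frac1{2\pi}\int_0^{\lambda'}\sum_\ell\|E_\ell^Y(\nu)\|^2\,d\nu .
\]
If $\mu_j\geq d^2/4$, the mean of $u_j$ in a cusp solves an ordinary differential equation with no non-zero $L^2$ solution. So $\|u_j^Y\|=1$ for all but finitely many $j$, and the sum counts eigenvalues up to $\cO(1)$. In the integral, insert the Maass--Selberg relation \eqref{eq:MS}. Its last term is $\cO(1/\nu)$ for $\nu\geq1$. It is $\cO(1+\log Y)$ for $\nu\leq1$, because $\phi(0)$ is real.
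\end{proof}

We now choose the test functions. Call a real Schwartz function $w$ \emph{admissible} if $\widehat w(t)=\int w(s)e^{-ist}ds$ is supported in $(-T,T)$ and, in the second regime, each derivative of $\widehat w$ is bounded independently of $T$. Then $\int(1+|s|)^m|w(s)|\,ds\lesssim1$ for each $m$. To $w$ we associate, for $\tau\geq0$,
\begin{equation}\label{eq:f}
f(\tau)=\int_{-\infty}^{\lambda-\tau}w-\int_{\lambda+\tau}^\infty w=\int_\R\sgn(\mu)\,\one_{\{\tau\leq|\mu|\}}\,w(\lambda-\mu)\,d\mu .
\end{equation}
The second expression gives $(1+\tau)^mf(\tau)\lesssim\lambda^m$ for each $m$, and also
\begin{equation}\label{eq:psi}
f(\tau)=\int_0^T\psi(t)\cos(t\tau)\,dt,\qquad \psi(t)=\frac2{\pi t}\,\Im\big(e^{i\lambda t}\widehat w(t)\big).
\end{equation}
By finite propagation speed, $K_f(\cdot,x)$ is supported in the ball $B(x,T)$ and depends only on the metric in that ball.

Fix an even Schwartz function $\rho\geq0$ of integral $1$, with $\supp\widehat\rho\subset(-1,1)$. Let $\beta=(\int|s|\rho)^{-1}$ and
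\[
w_\pm(s)=T(1\mp\beta Ts)\,\rho(Ts).
\]
These functions are admissible and have integral $1$, and $\int s\,w_\pm=\mp\beta'/T$ for a constant $\beta'>0$. Clearly $\int_{-\infty}^sw_+\geq0$ for $s\leq0$. For $s\geq0$ we have $\int_s^\infty w_+\leq0$, because this function vanishes at $0$ and at $+\infty$, and first decreases and then increases. Since $w_-(s)=w_+(-s)$, the opposite inequalities hold for $w_-$. By \eqref{eq:f}, the associated functions satisfy
\begin{equation}\label{eq:sandwich}
f_-\leq\one_{[0,\lambda]}\leq f_+\quad\text{on }[0,\infty).
\end{equation}

\subsection{A one-term parametrix}

Let $\Delta_0=-P_0^2$ be the Laplacian of $\R^n$, and let $k_f$ be the convolution kernel of $f(P_0)$. It is a function of the radius $r$, supported in $r\leq T$. By \eqref{eq:f},
\begin{equation}\label{eq:kf}
k_f(r)=\int_\R e_\mu(r)\,w(\lambda-\mu)\,d\mu,
\end{equation}
where $e_{-\mu}=-e_\mu$ and, for $\mu>0$,
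\[
e_\mu(r)=\frac1{(2\pi)^n}\int_{|\xi|\leq\mu}e^{ir\xi_1}d\xi=\Big(\frac\mu{2\pi r}\Big)^{n/2}J_{n/2}(\mu r).
\]
Thus $e_\mu(0)=c_n\mu^n$, where $(2\pi)^nc_n$ is the volume of the unit ball. Moreover $|e_\mu(r)|\leq C\mu^n(1+\mu r)^{-(n+1)/2}\leq C\mu^n(\mu r)^{-3/2}$. It follows that
\begin{gather}
k_f(0)=c_n\lambda^n\int w-nc_n\lambda^d\int s\,w+\text{negligible},\label{eq:k0}\\
k_f(r)\lesssim\lambda^{d-1/2}r^{-3/2}.\label{eq:kr}
\end{gather}

We compare $k_f$ with the kernel $K_f(\cdot,x)$ of $f(P)$ on a manifold $X$, in two settings:
\begin{itemize}
\item[(a)] $X=M$, $T$ is fixed, and $x$ lies in a compact set on which the injectivity radius exceeds $2T$;
\item[(b)] $X$ is $\Hh^n$, or the universal cover of $M$ when $M$ has no conjugate points, and $x$ is arbitrary.
\end{itemize}
In both settings $\exp_x$ embeds the ball $\{|v|\leq2T\}$ of $T_xX\simeq\R^n$. Let $\Theta$ be its Jacobian. On that ball, the derivatives of each order of $\exp_x$, of its inverse and of $\Theta^{\pm1/2}$ are $\lesssim1$. This follows from compactness in (a), and from Lemma \ref{lem:geom} in (b). For $F$ supported in the ball, define
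\[
(W_xF)(\exp_xv)=\Theta(v)^{-1/2}F(v),
\]
extended by zero. The map $W_x$ preserves $L^2$ norms.

\begin{proposition}\label{prop:param}
Let $w$ be admissible, and let $\cE=K_f(\cdot,x)-W_xk_f$. In settings \textup{(a)} and \textup{(b)}, uniformly in $x$,
\[
\|\cE\|_{L^2}\lesssim\lambda^{(d-1)/2},\qquad\|\cE\|_{L^\infty}\lesssim\lambda^{d-1/4}.
\]
\end{proposition}

\begin{proof}
Write $W=W_x$. For radial $F$, we have $\Delta F=\Delta_0F+(\partial_r\log\Theta)\,\partial_rF$ in normal coordinates. In $\Delta(\Theta^{-1/2}F)$, the last term is cancelled by $2\nabla\Theta^{-1/2}\cdot\nabla F$. Hence
\begin{equation}\label{eq:conj}
\Delta WF=W(\Delta_0F+qF),\qquad q:=\Theta^{1/2}\Delta\Theta^{-1/2}\lesssim1 .
\end{equation}

Put $\eta=1/(4d+2)$ and $\epsilon=\lambda^{-1-\eta}$, and fix an even integer $N\geq(4n+1)/\eta$. Choose a real radial $F\in C_c^\infty(\{|v|<1\})$ with $\widehat F(\xi)=1+\cO(|\xi|^N)$. One can take $\widehat F=1-(1-\widehat F_0)^N$, with $F_0$ a narrow radial bump of integral $1$. Let $F_\epsilon=\epsilon^{-n}F(\cdot/\epsilon)$.

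\emph{Step 1: a smoothed source.} The wave $V_s=\cos(sP_0)F_\epsilon$ is radial and supported in $|v|\leq s+\epsilon$. By \eqref{eq:conj} and Duhamel's formula, for $0\leq t\leq T$,
\[
\cos(tP)WF_\epsilon-WV_t=\int_0^t\frac{\sin((t-s)P)}{P}\,W(qV_s)\,ds .
\]
Multiply by $\psi(t)$ and integrate. Taking $t-s$ as the new variable $t$ and integrating by parts in it, we find
\[
f(P)WF_\epsilon-Wf(P_0)F_\epsilon=\int_0^T\cos(tP)\,W(qG_t)\,dt,
\]
where
\[
G_t=\int_0^\infty\psi_1(t+s)\,V_s\,ds,\qquad\psi_1(t)=\int_t^\infty\psi .
\]
By \eqref{eq:psi} and one integration by parts, $\psi_1(t)\lesssim(\lambda t)^{-1}$. Since $|\widehat F(\epsilon\tau)|^2\tau^d\leq C\epsilon^{-d}$, Plancherel's theorem, first on $\R^n$ and then on $\R$, gives
\[
\begin{split}
\|G_t\|^2&=C\int_0^\infty|\widehat F(\epsilon\tau)|^2\,\tau^d\,\Big|\int_0^\infty\psi_1(t+s)\cos(s\tau)\,ds\Big|^2d\tau\\
&\lesssim\epsilon^{-d}\int_t^\infty\psi_1^2\lesssim\frac{\epsilon^{-d}}{\lambda^2t}.
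\end{split}
\]
As $\|\cos(tP)\|\leq1$ and $t^{-1/2}$ is integrable, we conclude that
\begin{equation}\label{eq:L2}
\|f(P)WF_\epsilon-Wf(P_0)F_\epsilon\|_{L^2}\lesssim\lambda^{-1}\epsilon^{-d/2}.
\end{equation}

\emph{Step 2: removing the smoothing.} By Taylor's formula, for $x'\in B(x,T)$ and any smooth $u$,
\begin{equation}\label{eq:taylor}
|\langle u,W_{x'}F_\epsilon\rangle-u(x')|\lesssim\epsilon^N\|u\|_{C^N}.
\end{equation}
Here and below, $C^m$ norms are taken over $B(x,2T)$. For $m=0$ and $m=N$, local elliptic regularity gives $\|u\|_{C^m}\leq C\|(1+P)^{m+2n}u\|_{L^2}$. The constant is uniform in (b), since $X$ has bounded geometry. It follows that $\|f(P)\|_{L^2\to C^N}$ and $\|K_f(\cdot,x)\|_{C^N}$ are $\lesssim\lambda^{N+4n}$. The same holds on $\R^n$, so that also $\|\cE\|_{C^N}\lesssim\lambda^{N+4n}$. Our choice of $N$ ensures that $\epsilon^N\lambda^{N+4n}\leq\lambda^{-1}$.

Apply \eqref{eq:taylor} at $x'=x$ to $u=f(P)u_0$, with $\|u_0\|_{L^2}=1$. By duality, $f(P)WF_\epsilon$ differs from $K_f(\cdot,x)$ by $\lesssim\lambda^{-1}$ in $L^2$. Likewise $f(P_0)F_\epsilon$ differs from $k_f$ by $\lesssim\lambda^{-1}$. So \eqref{eq:L2} gives
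\[
\|\cE\|_{L^2}\lesssim\lambda^{-1}\epsilon^{-d/2}\leq\lambda^{(d-1)/2}.
\]
Finally, \eqref{eq:taylor} with $u=\cE$ gives
\[
\cE(x')\lesssim\|\cE\|_{L^2}\|F_\epsilon\|_{L^2}+\lambda^{-1}\lesssim\lambda^{-1}\epsilon^{-d-1/2}=\lambda^{d-1/4}.\qedhere
\]
\end{proof}

\subsection{The part of the trace above the cut}

Let
\[
p(\mu)=\frac\mu\pi\Big(\log\frac Y{|\mu|}+1-\log2\Big).
\]

\begin{lemma}\label{lem:cusp}
Let $w$ be admissible, with integral $1$. For each cusp,
\[
\lim_{Y'\to\infty}\int_Y^{Y'}D_\ell(y)\frac{dy}{y^{d+1}}=k_f(0)\vol(Z_\ell\cap\{y>Y\})+p(\lambda)+\text{\textup{negligible}}.
\]
\end{lemma}

\begin{proof}
For $u\in\R^d$, let $H(u)$ be the kernel of $f(P)$ on $\Hh^n$ at the points $(1,0)$ and $(1,u)$ of the half-space. Their distance $r$ satisfies $|u|=2\sinh(r/2)$. The function $H$ is radial and vanishes for $r\geq T$. By Proposition \ref{prop:param},
\begin{equation}\label{eq:H}
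H(u)=(r/\sinh r)^{d/2}\,k_f(r)+\text{negligible}.
\end{equation}
A ball of radius $T$ centred above $Y$ stays in the cusp. So for $y>Y$, the kernel on $M$ is the periodization of the hyperbolic one, and
\[
D_\ell(y)=\sum_{\gamma\in\Lambda_\ell}H(\gamma/y)-y^d\int_{\R^d}H .
\]
By \eqref{eq:H}, the term $\gamma=0$ produces the first term of the lemma.

For the others, recall that $\Lambda_\ell$ has $c\,z^d+\cO(z^{d-1})$ points in the ball of radius $z\geq 1$, where $c$ is the volume of the unit ball. Partial summation gives
\[
S(z):=\frac1{|\mathbb S^{d-1}|}\sum_{0<|\gamma|\leq z}|\gamma|^{-d}=\log z+c_{\Lambda_\ell}-\sigma(z),
\]
where $\sigma(z)\to0$ as $z\to\infty$, and $|\sigma(z)|\leq C(1+\log_+(1/z))$. Substituting $|u|=|\gamma|/y$ in each term,
\[
\int_Y^{Y'}\sum_{\gamma\neq0}H(\gamma/y)\frac{dy}{y^{d+1}}=\int_{\R^d}H(u)\big(S(Y'|u|)-S(Y|u|)\big)\,du .
\]
Subtract $\log(Y'/Y)\int H$ and let $Y'\to\infty$. By dominated convergence, the limit is
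\[
I=\int_{\R^d}H(u)\,\sigma(Y|u|)\,du .
\]
It remains to show that $I-p(\lambda)$ is negligible. The error in \eqref{eq:H} contributes negligibly, because $\int_{r\leq T}|\sigma(Y|u|)|\,du\lesssim1$. If $d\geq2$, then also $\int_{r\leq T}r^{-3/2}|\sigma(Y|u|)|\,du\lesssim1$. In that case $I$ is negligible by \eqref{eq:kr}, and so is $p(\lambda)$.

Let $d=1$. Then $\Lambda_\ell=\Z$, and $c_{\Lambda_\ell}$ is Euler's constant $\gamma_E$. Up to a negligible error, $I=2\int_0^Tk_f\,g\,dr$, where
\[
g(r)=(r/\sinh r)^{1/2}\cosh(r/2)\,\sigma\big(2Y\sinh(r/2)\big).
\]
We have $g(r)-\log(Yr)-\gamma_E\lesssim r$ on $(0,T]$. Indeed, for $Yr\leq1/2$ the sum defining $S$ is empty, and the bound follows from Taylor's formula. For $Yr\geq1/2$, each term is $\lesssim1$, and $1\lesssim r$. By \eqref{eq:kr}, we may therefore replace $g(r)$ by $\log(Yr)+\gamma_E$.

Weber's integral \cite[\S13.24]{Wa} reads
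\[
\int_0^\infty J_1(z)\,z^{a-1}dz=2^{a-1}\,\frac{\Gamma((1+a)/2)}{\Gamma((3-a)/2)},\qquad|a|<1 .
\]
At $a=0$, its value is $1$ and its derivative is $1-\gamma_E-\log2$. Since $e_\mu(r)=\mu J_1(\mu r)/(2\pi r)$ for $\mu>0$, this gives
\[
2\int_0^\infty e_\mu(r)\big(\log(Yr)+\gamma_E\big)\,dr=p(\mu).
\]
By \eqref{eq:kf}, $I=\int p(\lambda-s)\,w(s)\,ds$ up to a negligible error. This suffices, because $p(\lambda-s)-p(\lambda)\lesssim(1+s^2)\log\lambda$.
\end{proof}

\subsection{End of the proof}

Only the region below the cut is left. Set
\[
I_\pm=\int_{y\leq Y}\big(K_{f_\pm}(x,x)-k_{f_\pm}(0)\big)\,dx .
\]
By Lemma \ref{lem:cusp} and \eqref{eq:k0},
\[
\cT(f_\pm)=c_n\vol(M)\lambda^n\pm C_0\frac{\lambda^d}T+\kappa\,p(\lambda)+I_\pm+\text{negligible},
\]
where $C_0=nc_n\beta'\vol M$ is independent of $T$. Note that $c_n\vol M=(2\pi)^{-n}\vol B^*M$. By \eqref{eq:sandwich}, $\cT(f_-)\leq\cT(\one_{[0,\lambda]})\leq\cT(f_+)$, and we insert Lemma \ref{lem:trace}. The terms $\frac\kappa\pi\lambda\log Y$ cancel. Replacing $\lambda$ by $\lambda'=\lambda+\cO(1/\lambda)$ changes the main terms negligibly. Thus
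\begin{equation}\label{eq:final}
|R(\lambda')|\leq C_0\frac{\lambda^d}T+|I_+|+|I_-|+\text{negligible}.
\end{equation}

\subsubsection{No conjugate points}

The kernel on $M$ is the periodization of the kernel $\widetilde K_f$ on the universal cover. If $\tilde x$ is a lift of $x$, then $K_f(x,x)=\sum\widetilde K_f(\tilde x',\tilde x)$, where $\tilde x'$ runs over the lifts of $x$ in $B(\tilde x,T)$.

On $\{y\leq Y\}$ the injectivity radius is at least $c/Y$, so distinct lifts are at least that far apart. The ball $B(\tilde x,T+1)$ has volume $\lesssim1$, hence the number of terms is $\lesssim Y^n\lesssim1$. By Proposition \ref{prop:param}, the term $\tilde x'=\tilde x$ is $k_f(0)$ up to a negligible error. By the same proposition and \eqref{eq:kr}, each other term is negligible. So $I_\pm$ is negligible, and \eqref{eq:final} becomes
\[
|R(\lambda')|\leq C_0\lambda^d/T+Ce^{CT}\lambda^{d-1/4}.
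\]
Taking $T=c\log\lambda$ with $c>0$ small proves (iii).

\subsubsection{The general case}

Fix $T\leq1$ such that the injectivity radius exceeds $2T$ on $\{y\leq ey_0\}$. Proposition \ref{prop:param}, in setting (a), shows that $I_\pm$ is negligible. Then \eqref{eq:final} gives (i).

\subsubsection{The aperiodic case}

Fix $T\geq1$ and let $\Omega=\{y<Y\}$. Choose $t_0\leq1$ such that the injectivity radius exceeds $2t_0$ on $\{y\leq eY\}$. Proposition \ref{prop:param} then applies on that set, with $t_0$ in place of $T$.

Pseudodifferential operators will be classical, of order $0$, with kernel compactly supported in $\Omega\times\Omega$. We use two standard facts about such an operator $B$, with principal symbol $b$ (see \cite[\S\S18.1, 26.1, 29.1]{Ho}).
\begin{itemize}
\item[(M1)] Let $\alpha\in C_c^\infty(M)$, and let $\varphi$ be real and smooth near $\supp\alpha$, with $d\varphi\neq0$ there. Then $B(\alpha e^{i\lambda\varphi})=b(\cdot,d\varphi)\,\alpha e^{i\lambda\varphi}+\cO_{L^2}(1/\lambda)$, locally uniformly in smooth parameters.
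\item[(M2)] Let $J=-J$ be a compact set of times. Suppose that $B$ is microsupported in an open set $U\subset S^*M$ with $\Phi_t(U)\cap U=\emptyset$ for all $t\in J$. Then the kernel of $B\cos(tP)B^*$ is smooth in $(t,x,x')$ for $t$ near $J$.
\end{itemize}
The second is the propagation of singularities. By finite propagation speed, it involves only a compact part of $M$. Let $\Pi_\lambda=\one_{[\lambda,\lambda+1)}(P)$.

\begin{lemma}\label{lem:window}
Let $A=\one_\Omega-B$ and $a=\one_\Omega-b$. With $C$ independent of $B$,
\[
\limsup_{\lambda\to\infty}\lambda^{-d}\|A\Pi_\lambda\|_{\HS}^2\leq C\int_{S^*M}|a|^2 .
\]
\end{lemma}

\begin{proof}
Let $h$ be real and even, with $\widehat h\in C_c^\infty(\{0<|t|<t_0\})$ and $h\geq2$ on $[-1,1]$. A non-negative even $\widehat h$, suitably scaled, will do. For $w=h'$ we have $f(\tau)=h(\lambda-\tau)+h(\lambda+\tau)$, which is at least $1$ on $[\lambda,\lambda+1]$ when $\lambda$ is large. Hence
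\[
\|A\Pi_\lambda\|_{\HS}^2\leq\|Af(P)\|_{\HS}^2=\int_{y\leq eY}\|AK_f(\cdot,x)\|_{L^2}^2\,dx .
\]
By \eqref{eq:kf}, $k_f=\int\partial_\mu e_\mu\,h(\lambda-\mu)\,d\mu$. The asymptotics of Bessel functions give, with a complex constant $c$,
\[
\partial_\mu e_\mu(r)=(|\mu|/r)^{d/2}\big[\Re(ce^{i|\mu|r})+\cO\big((1+|\mu|r)^{-1}\big)\big].
\]
Therefore, for $r\leq t_0$,
\[
k_f(r)=(\lambda/r)^{d/2}\big[\Re\big(c\,\widehat h(r)e^{i\lambda r}\big)+\cO\big((1+\lambda r)^{-1}\big)\big].
\]
The error is $\cO(\lambda^{(d-1)/2})$ in $L^2(r^ddr)$. With $r=d(x,\cdot)$, Proposition \ref{prop:param} now gives the familiar form (compare \cite[Lemma 5.1.3]{So})
\[
K_f(\cdot,x)=\lambda^{d/2}\,\Re(\alpha_xe^{i\lambda r})+\cO_{L^2}(\lambda^{(d-1)/2}),\qquad\alpha_x=c\,\Theta^{-1/2}r^{-d/2}\,\widehat h(r).
\]
The amplitude $\alpha_x$ is smooth and vanishes near $x$. By (M1), $A$ acts on the two exponentials as multiplication by $a(\cdot,\pm dr)$, up to $\cO_{L^2}(1/\lambda)$. In polar coordinates $(r,\xi)\in\R_+\times S_x^*M$, the measure $|\alpha_x(x')|^2dx'$ is $|c\,\widehat h(r)|^2dr\,d\xi$, and the covector $dr$ is $\Phi_r(x,\xi)$. So the upper limit in the lemma is at most
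\[
C\sum_\pm\int_0^{t_0}|\widehat h(r)|^2\int_{S^*M}|a(\pm\Phi_r(z))|^2\,dz\,dr .
\]
Since $\pm\Phi_r$ preserves the Liouville measure $dz$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:long}
Let $M$ be aperiodic, and let $w$ be admissible with $0\notin\supp\widehat w$. Then $\int_\Omega K_f(x,x)\,dx=o(\lambda^d)$.
\end{lemma}

\begin{proof}
Every non-periodic point of $S^*\Omega$ has a neighbourhood $U$ as in (M2), for $J=\supp\widehat w$. Given $\delta>0$, finitely many of these cover a compact subset of $S^*\Omega$ whose complement has measure at most $\delta$. Choose operators $B_j$, each microsupported in one of them, such that $\sum|b_j|^2\leq1$, with equality on the compact subset. Then $A=\one_\Omega-\sum B_j^*B_j$ satisfies $\int|a|^2\leq\delta$, and
\[
\int_\Omega K_f(x,x)\,dx=\sum_j\Tr\big(B_jf(P)B_j^*\big)+\Tr\big(Af(P)\one_\Omega\big).
\]
By \eqref{eq:psi} and (M2), the sum over $j$ is $\cO(\lambda^{-\infty})$.

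As $\int w=0$, formula \eqref{eq:f} shows that $f(\tau)$ decays faster than any power of $1+|\tau-\lambda|$. By the Cauchy--Schwarz inequality,
\[
\big|\Tr\big(Af(P)\one_\Omega\big)\big|\leq C\sum_{m\in\Z}(1+|m|)^{-d-2}\,\|A\Pi_{\lambda+m}\|_{\HS}\,\|\one_\Omega\Pi_{\lambda+m}\|_{\HS}.
\]
Lemma \ref{lem:window} with $B=0$ gives $\|\one_\Omega\Pi_\mu\|_{\HS}^2\leq C(1+|\mu|)^d$ for all $\mu$. Since $A=A\one_\Omega$, a bound of this form also holds for $A$. So after dividing by $\lambda^d$ we may take the upper limit term by term. By Lemma \ref{lem:window}, the result is at most $C\sqrt\delta$, with $C$ independent of $\delta$.
\end{proof}

To finish, split $w_\pm=w_0+w_1$, where $\widehat w_0=\chi\widehat w_\pm$ for a real even $\chi\in C_c^\infty((-t_0,t_0))$ equal to $1$ near $0$. Write $f_\pm=f_0+f_1$ accordingly. The functions $w_0$ and $w_\pm$ have the same moments. By Proposition \ref{prop:param} and \eqref{eq:k0}, $K_{f_0}(x,x)-k_{f_\pm}(0)$ is therefore negligible on $\Omega$. Lemma \ref{lem:long} applies to $f_1$, so $I_\pm=o(\lambda^d)$. Now \eqref{eq:final} gives $\limsup\lambda^{-d}|R(\lambda)|\leq C_0/T$. Since $T$ is arbitrary, this proves (ii), and Theorem \ref{thm:main}. \qed

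\appendix

\section{Two classical lemmas}

The first goes back to Maass and Selberg. The truncation $u^Y$ is the one used in Lemma \ref{lem:trace}.

\begin{lemma}
For $\nu>0$ and $Y>y_0$,
\begin{equation}\label{eq:MS}
\sum_\ell\|E_\ell^Y(\nu)\|^2=2\kappa\log Y-2\pi\Psi'(\nu)+\frac1\nu\,\Im\big(Y^{2i\nu}\,\overline{\Tr\phi(\nu)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Denote $\partial_\nu$ by a dot. Differentiating the eigenvalue equation gives
\[
2\nu|E_\ell|^2=\dot E_\ell\,\Delta\overline{E_\ell}-\overline{E_\ell}\,\Delta\dot E_\ell ,
\]
and the same identity holds for $E_\ell^Y$ above the height $Y$. Apply Green's formula on both sides of $\{y=Y\}$. The boundary terms of the non-constant modes cancel. With $t=\log y$, the means are the entries of $y^{d/2}G$, where $G=e^{i\nu t}\,\mathrm{Id}+e^{-i\nu t}\phi$. So at $t=\log Y$, using $\phi\phi^*=\mathrm{Id}$,
\[
\begin{split}
2\nu\sum_\ell\|E_\ell^Y\|^2&=\Tr\big(\dot G\,\partial_tG^*-(\partial_t\dot G)\,G^*\big)\\
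&=4\kappa\nu t+2i\nu\Tr(\dot\phi\phi^*)+2\,\Im\big(e^{2i\nu t}\,\overline{\Tr\phi}\big).
\end{split}
\]
Finally, $\Tr(\dot\phi\phi^*)=2\pi i\Psi'$.
\end{proof}

The second is a crude form of estimates in \cite{Be,Bo2}. The lower bound on $\Theta$ is the Riccati argument of Green and Eberlein \cite{Gr,Eb}. That this exponential bound should be enough for Weyl laws was suggested in \cite{Bo2}.

\begin{lemma}\label{lem:geom}
Let $X$ be complete, simply connected and without conjugate points. Assume that the curvature tensor and each of its covariant derivatives are bounded. On a ball of radius $L$ about $x$, the derivatives of order at most $m$ of $\exp_x$, $\exp_x^{-1}$ and $\Theta^{\pm1/2}$ are bounded by $C_me^{C_mL}$, uniformly in $x$.
\end{lemma}

\begin{proof}
Every exponential map is a diffeomorphism, so $X$ has bounded geometry. We compute derivatives in normal charts of a fixed small radius. In these charts the map $\Phi_1$, on vectors of length at most $1$, has uniformly bounded derivatives of each order. For $|v|\leq L$ and $j=\lceil L\rceil$, the point $\exp_xv$ is the base point of $\Phi_1^j(x,v/j)$. The chain rule and induction on $m$ give the bounds for $\exp_x$, and hence for $\Theta$.

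By Cramer's rule, it remains to prove that $\Theta\geq ce^{-CL}$. Choose $k>0$ such that the sectional curvature is at least $-k^2$. Along a geodesic issued from $x$, the function $u=\frac1d\,\partial_r\log(r^d\Theta)=\frac1d\,\Delta r$ satisfies the Riccati inequality $u'+u^2\leq k^2$. If $u<-k$ at some point, then $u$ tends to $-\infty$ in finite time. This is impossible without conjugate points. So $u\geq-k$, and $e^{dkr}r^d\Theta$ is non-decreasing. Since $\Theta\geq1/2$ on a ball of fixed radius, the bound follows.
\end{proof}

\end{document}
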